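\documentclass[11pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\floatstyle{boxed}
\newfloat{constr}{htb!}{lop}
\floatname{constr}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\qpoly}{\mathsf{quasipoly}}
\newcommand{\zo}{\{0,1\}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Simple Constructions and Lower Bounds for\\
Non-adaptive Threshold Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Threshold group testing asks for up to $d$ defectives among $n$ items,
using pools that test positive if they hold at least $u$ defectives,
negative if they hold at most $\ell$, and unpredictably in between. For
constant $u$ and gap $g:=u-\ell-1$, Cheraghchi showed that
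$O(d^{g+2}(\log d)\log(n/d))$ non-adaptive measurements are enough,
proved nearly matching lower bounds, and built explicit schemes from
lossless condensers. We give short, self-contained proofs of all three
results, each in a stronger form and for any number of erroneous outcomes.
Independent pools, each of density $1/k$ for a uniformly random $k\le 8d$,
achieve $O(d^{g+2}\log(n/d))$ measurements. One averaging step followed by
a count gives the lower bound $\Omega(d^{g+2}\log_d n)$ for
$n\ge d^{g+2}$, which Cheraghchi conjectured. A greedy code and the
pigeonhole principle give an explicit scheme with $O(d^{g+3}\log n)$
measurements, without condensers.
\end{abstract}

\section{Introduction}

In combinatorial group testing, which goes back to Dorfman \cite{Dor},
at most $d$ out of $n$ items are defective. We may choose pools of items,
and measuring a pool tells us whether it contains a defective. The aim is
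to find the defectives with few measurements. A scheme is
\emph{non-adaptive} if all of its pools are fixed before any outcome is
seen.

Damaschke \cite{Dam} introduced a version of the problem with two
thresholds $0\le\ell<u$. A pool with at least $u$ defectives tests
positive, a pool with at most $\ell$ tests negative, and any other pool
may give either answer. The \emph{gap} is $g:=u-\ell-1$. In this model one
has to assume that there are at least $u$ defectives, and to accept up to
$g$ false positives and $g$ false negatives. Chen and Fu \cite{CF} solved
the non-adaptive problem with $O(d^{u+1}\log(n/d))$ measurements, using
cover-free families.

Cheraghchi \cite{Che} showed that, for constant thresholds, the exponent
of $d$ is governed by the gap alone. His main result is that
$O(d^{g+2}(\log d)\log(n/d))$ measurements suffice, even with noise. It
comes with nearly matching lower bounds and with explicit constructions
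(see Table~\ref{tab:params}). The upper bound stacks about $\log d$
random matrices of different densities. The lower bounds use a greedy
covering procedure, an independent set in an auxiliary graph, and a
resampling of the rows, in order to reduce to a theorem of Stinson and Wei
\cite{SW} on cover-free families. The explicit schemes turn the lossless
condensers of \cite{CRVW,GUV} into ``regular'' matrices, and then multiply
these with cover-free families.

Much of the later work concerns decoding time \cite{BCE,BCV} or the case
$g=0$. For that case, D'yachkov, Rykov, Deppe and Lebedev \cite{DRDL}
refine the probabilistic bound in terms of rates of superimposed codes,
which gives $O(d^2\log n)$ measurements for large $n$. They also derive the
gap-free lower bound from a theorem of De Bonis and Vaccaro together with
the classical bound of D'yachkov and Rykov \cite{DR}. In \cite{BCE} the
upper bound of \cite{Che} is quoted without its factor $\log d$, so we
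claim no priority for the removal of this factor.

In this work we prove the upper bound, the lower bounds and the explicit
bounds of \cite{Che} from first principles. The three proofs are
independent of one another, and each treats all gaps and all noise levels
at once.

For the upper bound we draw every pool from one distribution: pick
$k\le 8d$ uniformly, and take each item with probability $1/k$. A set of
$s$ defectives meets a suitable density with probability about $s/d$, and
this is often enough for every $s$. The estimate for a pool of suitable
density and the union bound are as in \cite{Che}. What disappears is the
stack of layers, and with it the factor $\log d$.

For the lower bound we count directly, with no reduction to cover-free
families. Fixing a random set of columns leaves most items with few useful
pools, and each of those items is then almost determined by a very small
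set of pools. The second step is the ``own subset'' argument of Erd\H{o}s,
Frankl and F\"uredi \cite{EFF,Fur}, with multiplicities allowed. Fixing
random columns is also a known device for cover-free families; see Michel
and Scott \cite{MS}. Together the two steps prove the bound conjectured in
the concluding section of \cite{Che}, for which we know of no earlier proof.

For the explicit bound we form pools from the symbols of a code, as Kautz
and Singleton did \cite{KS}. A useful pool must catch $g+1$ prescribed
defectives and $\ell$ further ones. The further ones may be any
defectives, so by the pigeonhole principle we can look for them inside a
constant-size block of symbols. A similar pigeonhole step is applied in
\cite{Che} to the output of a condenser. Our observation is that the
coordinate of the code that isolates the prescribed defectives also
supplies the others. Condensers, regular matrices and the matrix product
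are therefore all unnecessary.

\begin{table}
\caption{Number of measurements for constant $u$. The bounds of
\cite{Che} are shown without noise, and $\beta>0$ is any constant. Our
bounds allow $\lfloor e/2\rfloor$ wrong outcomes. The noisy bounds of
\cite{Che} are recovered after each theorem. The lower bounds are for
large $n$.}
\label{tab:params}
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
 & Cheraghchi \cite{Che} & This work & Remarks\\ \hline\hline
Random & $O(d^{g+2}(\log d)\log(n/d))$
 & $O(d^{g+2}\log(n/d)+d^{g+1}e)$ & Theorem~\ref{thm:random}\\ \hline
Explicit & $O(d^{g+3}(\log d)\,\qpoly(\log n))$
 & $O(d^{g+3}\log n+d^{g+1}e)$ & Theorem~\ref{thm:explicit}\\
 & $O(d^{g+3+\beta}\,\poly(\log n))$ & & \\ \hline\hline
Lower bound & $\Omega(d^{g+2}/\log^2 d+d^2\log_d n)$
 & $\Omega(d^{g+2}\log_d n+d^{g+1}e)$ & Theorem~\ref{thm:lower}\\ \hline
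\end{tabular}
\end{center}
\end{table}

Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:designs}
recalls the two definitions that we need and proves the lower bound.
Section~\ref{sec:constr} gives the probabilistic and the explicit
constructions, and Section~\ref{sec:concl} lists what remains open.

\subsection{Preliminaries}\label{sec:prelim}

Throughout, $u>g\ge0$, $e\ge0$ and $n\ge d\ge u$ are integers, $n\ge2$,
and $\ell:=u-g-1$. Constants in asymptotic notation depend only on $u$.
Logarithms are binary unless a base is shown. We use the standard estimate
\begin{equation}\label{eq:binom}
\sum_{j=0}^{t}\binom mj\le(3m/t)^t\qquad(1\le t\le m).
\end{equation}

The items are the elements of $[n]:=\{1,\dots,n\}$. We identify the rows of
an $m\times n$ Boolean matrix with pools $R_1,\dots,R_m\subseteq[n]$, and
count repeated rows separately. An \emph{outcome vector} of a set
$X\subseteq[n]$ is any $y\in\zo^m$ such that $y(j)=1$ whenever
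$|R_j\cap X|\ge u$, and $y(j)=0$ whenever $|R_j\cap X|\le\ell$.

\section{Threshold designs and disjunct matrices}\label{sec:designs}

Both definitions in this section are those of \cite{Che}.

\begin{defn}
A matrix is a \emph{$(d,e;u,g)$-threshold design} if, for all
$X,X'\subseteq[n]$ with $u\le|X|,|X'|\le d$ and $|X\setminus X'|>g$, every
outcome vector of $X$ differs from every outcome vector of $X'$ in more
than $e$ positions.
\end{defn}

Such a matrix determines the defective set up to $g$ false positives and
$g$ false negatives, even if $\lfloor e/2\rfloor$ outcomes are wrong. Our
constructions have the following stronger property.

\begin{defn}
A \emph{triple} $(I,S,Z)$ consists of sets $I\subseteq S\subseteq[n]$ and
$Z\subseteq[n]\setminus S$ with $|I|=g+1$, $u\le|S|\le d$ and $|Z|\le|S|$.
A pool $R$ \emph{satisfies} the triple if $I\subseteq R$, $|R\cap S|=u$
and $R\cap Z=\emptyset$. A matrix is \emph{threshold $(d,e;u,g)$-disjunct}
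if every triple is satisfied by more than $e$ of its rows.
\end{defn}

\begin{lem}\label{lem:design}
Every threshold $(d,e;u,g)$-disjunct matrix is a $(d,e;u,g)$-threshold
design.
\end{lem}

\begin{proof}
We may assume $|X|\ge|X'|$, since otherwise
$|X'\setminus X|>|X\setminus X'|>g$ and we can exchange the two sets. Take
$g+1$ items $I\subseteq X\setminus X'$. A pool that satisfies the triple
$(I,X,X'\setminus X)$ holds $u$ items of $X$ and at most $u-|I|=\ell$
items of $X'$. It is therefore positive for $X$ and negative for $X'$.
\end{proof}

\subsection{Lower bounds}

For $T\subseteq X\subseteq[n]$ with $|T|=g+1$, let
\[
P(T,X):=\{j\in[m]\colon T\subseteq R_j\text{ and }|R_j\cap X|\le u\}.
\]
Enlarging $X$ can only shrink this set of rows.

\begin{lem}\label{lem:P}
In a $(d,e;u,g)$-threshold design with $m$ rows and $d\ge2u$, the
following hold.
\begin{enumerate}
\item If $|X|\le d$, then $|P(T,X)|>e$.
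\item If $|X|=k\ge u$, then the average of $|P(T,X)|$ over the
$(g+1)$-subsets $T$ of $X$ is at most $m(u/k)^{g+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part, enlarge $X$ to size $d$, so that
$|X\setminus T|\ge u$. Row $j$ is forced to answer differently on $X$ and
$X\setminus T$ only if $|R_j\cap X|\ge u$ and
$|R_j\cap(X\setminus T)|\le\ell$. Since $u-\ell=|T|$, this implies
$j\in P(T,X)$. The two outcome vectors can be chosen to agree on all other
rows, so $|P(T,X)|>e$.

For the second part, each row lies in $P(T,X)$ for at most
$\binom u{g+1}$ of the $\binom k{g+1}$ sets $T$, and
$\binom u{g+1}/\binom k{g+1}\le(u/k)^{g+1}$.
\end{proof}

\begin{thm}\label{thm:lower}
If $d\ge2$ and $n\ge d^{g+2}$, then every $m\times n$ matrix that is a
$(d,e;u,g)$-threshold design has
\[
m=\Omega\big(d^{g+2}\log_d n+d^{g+1}e\big).
\]
\end{thm}

\begin{proof}
Assume first that $d\ge4u+4$. The two parts of Lemma~\ref{lem:P}, applied
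to a set of size $d$, give $m\ge(e+1)(d/u)^{g+1}$. For the other term, put
\[
k:=\lfloor d/2\rfloor,\qquad
r:=\Big\lfloor\frac d{2u+2}\Big\rfloor,\qquad
L:=\frac r2\Big(\frac ku\Big)^{g+1},\qquad
t:=\lceil m/L\rceil .
\]
Then $L\ge1$, $L=\Omega(d^{g+2})$ and $1\le t\le m$. Moreover,
$12uL\le6(d/4)(d/2)^{g+1}<d^{g+2}$.

\emph{Averaging.} Choose uniformly a $k$-set $X$, a $(g+1)$-set
$T\subseteq X$, and an item $i\in T$. By Lemma~\ref{lem:P}, the expectation
of $|P(T,X)|$ is at most $m(u/k)^{g+1}\le rt/2$. Fix values of
$X_0:=X\setminus\{i\}$ and $T_0:=T\setminus\{i\}$ for which the
conditional expectation is at most $rt/2$. Given these values, $i$ is
uniform on the at least $n/2$ items outside $X_0$. By Markov's inequality,
at least $n/4$ items $i\notin X_0$ have
\[
|P_i|\le rt,\qquad\text{where }P_i:=P(T_0\cup\{i\},X_0\cup\{i\}).
\]

\emph{Counting.} Call a set of rows \emph{rare} if at most $u$ items
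belong to all of its pools. For an item $i$ as above, split $P_i$ into at
most $r$ nonempty parts of size at most $t$. Some part is rare. Otherwise,
for each part, add to $X_0\cup\{i\}$ some $u+1$ items common to its pools.
The resulting set $Y$ has size at most $k+r(u+1)\le d$, and it meets every
pool of $P_i$ in more than $u$ items. Hence $P(T_0\cup\{i\},Y)$ is empty,
contrary to Lemma~\ref{lem:P}.

So each of the $n/4$ items belongs to all pools of some rare set of at
most $t$ rows, and one rare set accounts for at most $u$ items. By
\eqref{eq:binom},
\[
n\le4u(3m/t)^t\le(12uL)^t<d^{(g+2)t}.
\]
Thus $t>(\log_d n)/(g+2)\ge1$. It follows that $t\ge2$ and
$m>L(t-1)\ge Lt/2=\Omega(d^{g+2}\log_d n)$.

If $d<4u+4$, we only need $m=\Omega(\log n+e)$. Since $n\ge d^2\ge2u$,
any two disjoint $(g+1)$-sets $T,T'$ can be completed by the same $\ell$
further items to two $u$-sets, which the design must tell apart. Hence
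$m\ge e+1$, and the columns in $T\cup T'$ are not all equal. So no column
occurs $2g+2$ times, and $n\le(2g+1)2^m\le(4u)^m$.
\end{proof}

For constant $u$, Theorem~\ref{thm:lower} contains the lower bounds of
\cite{Che} for threshold designs, with or without noise. By
Lemma~\ref{lem:design} it also contains those for threshold disjunct
matrices.

\section{Constructions}\label{sec:constr}

\subsection{The probabilistic upper bound}

The main upper bound is attained by Construction~\ref{constr:random}.

\begin{constr}
\caption{Pools of random density.}\label{constr:random}
\begin{itemize}
\item {\it Given:} Integers $n,d,m$.
\item {\it Output:} An $m\times n$ Boolean matrix.
\item {\it Construction:} For each row independently, draw $k$ uniformly
from $[8d]$, and put each item in the pool independently with probability
$1/k$.
\end{itemize}
\end{constr}

\begin{thm}\label{thm:random}
If $m\ge8(8u)^u\,d^{g+1}\big(e+4d\log(3n/d)\big)$, then with probability
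at least $1-1/n$ the output of Construction~\ref{constr:random} is
threshold $(d,e;u,g)$-disjunct, and hence a $(d,e;u,g)$-threshold design.
\end{thm}

\begin{proof}
Fix a triple $(I,S,Z)$ and let $s:=|S|$. A pool $R$ satisfies it exactly
when $R\cap(S\cup Z)$ is a $u$-set $J$ with $I\subseteq J\subseteq S$.
The number of such sets is
$\binom{s-g-1}{\ell}=\prod_{a=g+1}^{u-1}\frac{s-a}{u-a}\ge(s/u)^\ell$.
With probability $s/(2d)$ we have $4s<k\le8s$. For each such $k$ and each
$J$, a union bound over the other items of $S\cup Z$ gives
\begin{equation}\label{eq:J}
\Pr[R\cap(S\cup Z)=J\mid k]\ \ge\ k^{-u}-2s\,k^{-u-1}\ \ge\ \tfrac12(8s)^{-u}.
\end{equation}
So the probability $\pi$ that a row satisfies the triple obeys
\[
\pi\ \ge\ \frac s{2d}\cdot\Big(\frac su\Big)^{\ell}\cdot\frac1{2(8s)^u}
\ \ge\ \frac1{4(8u)^u\,d\,s^{g}}\ \ge\ \frac1{4(8u)^u\,d^{g+1}}.
\]
The number $Y$ of such rows is binomial, and therefore
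\[
\Pr[Y\le e]\le2^e\,\mathbb E[2^{-Y}]=2^e(1-\pi/2)^m
\le2^{e-\pi m/2}\le(3n/d)^{-4d}.
\]
By \eqref{eq:binom} there are at most $(3n/d)^d$ choices for each of $I$,
$S$ and $Z$. Hence some triple fails with probability at most
$(3n/d)^{-d}\le1/n$.
\end{proof}

For $n\ge2d$ and a noise parameter $p\in[0,1)$, take
$e=\lceil d\log(n/d)/(1-p)^2\rceil$. This gives
$m=O(d^{g+2}\log(n/d)/(1-p)^2)$, which is the main bound of \cite{Che}
(row M6 of Table~1 there) without its factor $\log d$.

As in \cite{Che}, few random bits are needed, because \eqref{eq:J} uses
only $(u+1)$-wise independence. Draw $k$ from $[D]$, where $D\in[8d,16d)$
is a power of two, and round $k$ up to a power of two $K$. Regard the items
as elements of $\F_{2^a}$, where $a=\lceil\log(16n)\rceil$. Choose a random
polynomial $f$ of degree at most $u$ over this field, and put $i$ in the
pool if the first $\log K$ bits of $f(i)$ vanish. When $4s<k\le8s$ we have
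$4s<K<16s$, so the proof above applies with a loss of $2^{u+1}$ in the
constant. Each row now costs $O(\log n)$ random bits.

\subsection{Threshold disjunct matrices from codes}

We view a code of length $N$ with $n$ codewords as a list of maps
$h_1,\dots,h_N$ from $[n]$ to an alphabet. Two distinct items
\emph{collide} under $h_j$ if they receive the same symbol.
Construction~\ref{constr:code} takes care of the triples in which $|S|$ is
about $ub$.

\begin{constr}
\caption{Pools from the symbols of a code.}\label{constr:code}
\begin{itemize}
\item {\it Given:} Maps $h_1,\dots,h_N\colon[n]\to[b]\times[B]$. The $b$
sets $\{\beta\}\times[B]$ are called \emph{blocks}.
\item {\it Output:} A Boolean matrix with $n$ columns and
$Nb\binom B\ell\binom{bB}{g+1}\le NB^ub^{g+2}$ rows.
\item {\it Construction:} For every $j\in[N]$, every block, every set $W$
of $\ell$ symbols of that block, and every set $A$ of $g+1$ arbitrary
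symbols, include the pool $h_j^{-1}(A\cup W)$.
\end{itemize}
\end{constr}

\begin{lem}\label{lem:blocks}
Suppose that any two items collide under at most $N/(24u^2b)$ of the maps.
Then every triple with $ub\le|S|<2ub$ is satisfied by at least $Nb/2$ rows
of Construction~\ref{constr:code}.
\end{lem}

\begin{proof}
Say that $h_j$ \emph{spoils} an item of $S$ if that item collides under
$h_j$ with another item of $S\cup Z$. Since $|S\cup Z|<4ub$, a uniformly
random $h_j$ spoils a given item with probability at most $1/(6u)$. So it
spoils some item of $I$ with probability at most $1/6$. It spoils at most
$b/3$ items of $S$ on average, and hence $b$ or more with probability at
most $1/3$. For at least $N/2$ indices $j$, neither event occurs.

Fix such a $j$ and let $A:=h_j(I)$, a set of $g+1$ symbols. The number of
unspoiled items in $S\setminus I$ is at least
$ub-(g+1)-(b-1)\ge\ell b$, and their symbols are distinct and lie outside
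$A$. If $W$ consists of $\ell$ of these symbols, then
$h_j^{-1}(A\cup W)$ meets $S\cup Z$ in $I$ and exactly $\ell$ further
items, all from $S$. So this pool satisfies the triple.

Let block $\beta$ contain $a_\beta$ of these symbols. Then $j$ contributes
at least $\sum_{\beta\in[b]}\binom{a_\beta}\ell$ satisfying rows. For
$\ell=0$ the sum equals $b$. For $\ell\ge1$ we have
$\binom a\ell\ge a-(\ell-1)$, so the sum is at least
$\ell b-(\ell-1)b=b$.
\end{proof}

\subsection{Instantiations}

Suitable codes can be found by the method of conditional expectations, as
in the work of Porat and Rothschild \cite{PR}. We do not need the codes to
be linear, so the argument takes only a few lines.

\begin{lem}\label{lem:greedy}
Given integers $q\ge1$ and $N\ge q\log n$, one can compute in time
$\poly(n,N)$ maps $h_1,\dots,h_N\colon[n]\to[q]$ such that any two items
collide under at most $4N/q$ of them.
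\end{lem}

\begin{proof}
Build the maps one at a time. Give a pair of items weight $2^c$ if it
collides under $c$ of the maps already built. In the next map, treat the
items in order, and give item $i$ the symbol that minimizes the weight of
its collisions with earlier items. This minimum is at most a $1/q$ fraction
of the weight of all pairs $\{i',i\}$ with $i'<i$. Thus each map multiplies
the total weight by at most $1+1/q\le2^{2/q}$. At the end, every pair has
$2^c\le n^22^{2N/q}$, so $c\le2\log n+2N/q\le4N/q$.
\end{proof}

\begin{thm}\label{thm:explicit}
There are deterministic constructions of threshold $(d,e;u,g)$-disjunct
matrices with $n$ columns and the following parameters.
\begin{enumerate}
\item The matrix has $m=O(d^{g+3}\log n+d^{g+1}e)$ rows and is computed in
time $\poly(mn)$.
\item The matrix has $m=O\big((d^{g+3}\log n+d^{g+1}e)\log^un\big)$ rows,
and any one entry is computed in time $\poly(d,\log n,\log(e+2))$.
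\end{enumerate}
\end{thm}

\begin{proof}
We stack one copy of Construction~\ref{constr:code} for each
$b=1,2,4,\dots$ with $b\le d/u$. Every triple has $ub\le|S|<2ub$ for one of
these values. By Lemma~\ref{lem:blocks}, it is enough that each copy meets
the collision bound and has $Nb/2>e$.

For the first part, apply Lemma~\ref{lem:greedy} with $B:=96u^2$, $q:=bB$
and $N:=\lceil q\log n+2(e+1)/b\rceil$. Then $4N/q=N/(24u^2b)$, as
required. The copy has at most
$NB^ub^{g+2}=O(b^{g+3}\log n+b^{g+1}e)$ rows, and the sum over $b$ is
geometric.

For the second part, use a Reed--Solomon code. Let $B$ be the least power
of two with $B\ge24u^2\lceil\log n\rceil$, and identify $[b]\times[B]$ with
the field $\F_{bB}$. Represent item $i$ by the polynomial whose
coefficients are the binary digits of $i-1$. The maps are the evaluations
at all field elements, each repeated $\lceil2(e+1)/(b^2B)\rceil$ times. Two
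items collide at fewer than $\lceil\log n\rceil$ of the $bB$ points, which
is at most a $1/(24u^2b)$ fraction. Here $2(e+1)/b\le N\le bB+2(e+1)/b$,
and the rows are counted as before, now with $B=O(\log n)$.
\end{proof}

The condenser-based schemes of \cite{Che} are rows M7--M9 of Table~1 there.
Rows M8 and M9 are explicit in the sense of the first part of
Theorem~\ref{thm:explicit}, and row M7 assumes optimal condensers. In each
of the three, the stated number of measurements is at least of order
$d^{g+3}\log n+d^{g+1}e$ for the stated error tolerance $e$. So all three
bounds follow from the first part of the theorem.

\section{Concluding remarks}\label{sec:concl}

For $n\ge d^{g+2}$, Theorems~\ref{thm:lower} and~\ref{thm:random}
determine the optimal number of measurements within a factor $O(\log d)$.
This is the same gap as between the classical bounds for $u=1$. The two
theorems match up to a constant once $e\ge d\log n$, and the explicit
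scheme is optimal up to a constant once $e\ge d^2\log n$.

For small $e$ our explicit scheme is still about a factor $d$ larger than
the random one. The loss comes from trying all $b$ blocks in every
coordinate of the code. It would be interesting to avoid it by an equally
elementary argument. We have also not addressed efficient decoding, or
thresholds that grow with $d$.

\end{document}
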